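\documentclass{article}
\usepackage{amsmath,amssymb}

\def\noi{\noindent}
\def\Pf{\noi{\bf Proof.\ \,}}
\def\eop{\hfill$\Box$\vskip 0.15cm}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\Aut{{\it Aut}}
\def\Sym{{\it Sym}}
\def\Dih{{\it Dih}}
\def\Hom{{\it Hom}}
\def\GC{G_{\cal C}}
\def\GD{G_{\cal D}}
\def\cA{{\cal A}}
\def\cB{{\cal B}}
\def\cK{{\cal K}}
\def\cR{{\cal R}}
\def\cV{{\cal V}}
\def\ev{{\rm ev}}
\def\sa{{\sf a}}
\def\sbb{{\sf b}}
\def\sx{{\sf x}}
\def\sy{{\sf y}}
\def\sz{{\sf z}}
\def\ed{\mbox{--}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{de}[thm]{Definition}

\title{Frames of Virasoro Minimal Models and their Stabilizers for the
$E_8$ Lattice Vertex Operator Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

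\begin{document}
\maketitle

\centerline{\bf Abstract}
\smallskip

\noi Griess and H\"ohn proved that the $E_8$ lattice vertex operator algebra $V$
has five orbits of Virasoro frames, that is, of decompositions of the conformal
vector into commuting Virasoro vectors of central charge $1/2$. We remove the
condition on the central charge and allow the summands to generate arbitrary
rational Virasoro vertex operator algebras. We show that twelve lists of central
charges are possible and that $\Aut(V)\cong E_8(\CC)$ has exactly $2443$ orbits on
these frames. For each of the $2438$ new orbits we determine the pointwise
stabilizer up to isomorphism, and the group of permutations which the full
stabilizer induces on the frame. As an application, the subalgebra
$V_{\sqrt2E_8}^+$ has exactly five orbits of such frames.

\tableofcontents

\bigskip
\noi{\large\bf Notation and terminology}
\medskip

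\noi\begin{tabular}{@{}lp{9.3cm}}
$A$, $A^0$ & The Lagrangian algebra of a frame, and its even part.\\
$\cA_\ell$, $\cA_\ell^\ev$ & The category of affine $sl_2$ at level $\ell$, and its even part.\\
$B_+$, $B_-$ & Two sets of $p$ blocks each, see Section~\ref{quad}.\\
$c_k$ & The central charge $1-6/((k+2)(k+3))$, $k\ge1$.\\
$\Delta$, $\Pi$ & A diagram and its symmetry group.\\
$F$, $T$ & A minimal frame and the subVOA which it generates.\\
$G$, $\GC$ & The setwise and the pointwise stabilizer of $F$ in $\Aut(V)$.\\
$\GD$ & The group generated by the Miyamoto involutions of $F$.\\
$\widehat H$ & The character group of a finite abelian group $H$.\\
$n_k$ & The number of members of $F$ with central charge $c_k$.\\
$Q$, $Q_0$ & Quadratic spaces over $\FF_2$; $\dim Q_0=2d$.\\
$U$, $W$ & Two algebras attached to a diagram.\\
$V$ & The lattice VOA of the $E_8$ lattice.\\
$\cV$ & The category of $T$-modules.\\
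VOA & Vertex operator algebra.
\end{tabular}


\section{Introduction}

This article classifies the ways of writing the conformal vector of the $E_8$
lattice VOA $V$ as a sum of commuting rational Virasoro vectors, and describes
their stabilizers.

\medskip

If all summands have central charge $1/2$, such a decomposition is a Virasoro
frame in the sense of Dong, Griess and H\"ohn~\cite{DGH}, who constructed five of
them in $V$. Griess and H\"ohn~\cite{GH} showed that these represent all orbits of
$\Aut(V)\cong E_8(\CC)$ and computed the stabilizers. The theory of frame
stabilizers was developed further by Lam and Yamauchi~\cite{LY} and by Lam and
Shimakura~\cite{LS}, again for central charge $1/2$.

Other central charges occur as well. Dong, Li, Mason and Norton~\cite{DLMN}
decomposed the conformal vector of $V_{\sqrt2R}$ for a root lattice $R$, and Lam,
Yamada and Yamauchi~\cite{LYY} refined such decompositions for $R=E_8$ in their
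work on McKay's observation. Examples of the types numbered 1, 5, 7 and 8 below can
be read off from these papers. We know of no earlier classification in $V$ which
goes beyond central charge $1/2$.

\medskip

We fix our terms before stating the results.

\begin{de}\rm
A {\em minimal frame\/} in a simple VOA is a finite set $F$ of Virasoro vectors
whose sum is the conformal vector and which generate mutually commuting simple
Virasoro VOAs $L(c,0)$, where $c=1-6(s-t)^2/(st)\ne0$ for coprime integers
$s,t\ge2$ depending on the vector.
\end{de}

These are the nontrivial rational Virasoro VOAs; unitarity is not assumed. The
unitary ones have the central charges $c_k=1-6/((k+2)(k+3))$, of which the first
nine are
$$\tfrac12,\ \tfrac7{10},\ \tfrac45,\ \tfrac67,\ \tfrac{25}{28},\ \tfrac{11}{12},\
\tfrac{14}{15},\ \tfrac{52}{55},\ \tfrac{21}{22}.$$
Let $n_k$ be the number of members of $F$ with central charge $c_k$. As
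in~\cite{GH}, we write $G$ and $\GC$ for the setwise and pointwise stabilizers of
$F$, and $2A$, $2B$ for the classes of involutions in $E_8(\CC)$ with centralizers
of types $A_1E_7$, $D_8$.

\medskip

\noi{\bf Main Theorem I\ \,}{\sl
\begin{enumerate}
\item[(i)] Each member of a minimal frame of $V$ has central charge $c_k$ for some
$k\le9$. One has $n_5=n_4$, $n_7=n_6$, $n_9=n_8$, and the numbers $n_k$ are those of
one of the twelve types in Table~\ref{types}.
\item[(ii)] The group $\Aut(V)$ has exactly $2443$ orbits on the minimal frames of
$V$. They are distributed among the types as in Table~\ref{types}.
\end{enumerate}}

\begin{table}[ht]
\caption{The minimal frames of $V$}\label{types}
$$\begin{array}{c|cccccc|c|r}
\mbox{type}&n_1&n_2&n_3&n_4&n_6&n_8&|F|&\mbox{orbits}\\ \hline
0&16&0&0&0&0&0&16&5\\
1&4&4&4&0&0&0&12&67\\
2&3&2&4&0&0&1&11&33\\
3&2&0&4&0&0&2&10&8\\
4&2&0&0&4&0&0&10&8\\
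5&3&2&2&2&0&0&11&377\\
6&2&0&2&2&0&1&10&49\\
7&3&3&1&1&1&0&11&435\\
8&2&1&1&1&1&1&10&1290\\
9&3&4&0&0&2&0&11&20\\
10&2&2&0&0&2&1&10&78\\
11&1&0&0&0&2&2&9&73
\end{array}$$
\end{table}

Type 0 is the case of~\cite{GH}, and for it we quote their Main Theorem~II. A frame
of any other type has one of the fourteen diagrams of Table~\ref{diagrams}. A
diagram $\Delta$ has a symmetry group $\Pi\le\Sym_4\times\Sym_4$, which acts on an
explicit finite set $\Xi_\Delta$ defined by quadratic spaces over $\FF_2$
(Section~\ref{quad}).

\medskip

\noi{\bf Main Theorem II\ \,}{\sl Let $\Delta$ be a diagram of type different from $0$.
\begin{enumerate}
\item[(i)] The orbits of frames with diagram $\Delta$ correspond bijectively to the
orbits of $\Pi$ on $\Xi_\Delta$. If $F$ corresponds to $\xi\in\Xi_\Delta$, then
$G/\GC$ is the stabilizer of $\xi$ in $\Pi$.
\item[(ii)] The group $\GC$ is a direct product of groups from the list
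$$2,\quad 2^{1+2}_+,\quad 2^{1+4}_+,\quad 2^{1+6}_+,\quad \Sym_3,\quad 3^2{:}2.$$
The factors are read off from $\xi$ in Theorem~\ref{stab}. In particular, $G$ is a
finite $\{2,3\}$-group.
\item[(iii)] The Miyamoto involutions of $F$ generate a nontrivial $2B$-pure
elementary abelian group which is normal in $G$.
\end{enumerate}}

\medskip

The subalgebra $V_{\sqrt2E_8}^+$ has one orbit of frames of type 0
\cite[Section~4.5]{GH}. In Corollary~\ref{plus} we show that it has exactly five
orbits of minimal frames, one for each of the types 0, 1, 5, 7, 8.

\begin{rem}\rm
Rationality cannot be dropped from Main Theorem~I. An orthonormal basis
$h_1,\dots,h_8$ of a Cartan subalgebra gives eight commuting Virasoro vectors
$\frac12h_i(-1)^2$ of central charge~$1$. Their eigenvalues $(h_i,\alpha)^2/2$ on the
root spaces vary continuously with the basis, so there are infinitely many orbits.
We also point out a limit of Main Theorem~II: it gives $\GC$ and $G/\GC$, but does
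not identify the extension when $G\ne\GC$.
\end{rem}

The proofs use braided tensor categories in place of the finite subgroups of Lie
groups in~\cite{GH}. Section~\ref{general} prepares this tool. It combines the
classification of algebras in the $sl_2$ categories by Kirillov and
Ostrik~\cite{KO} with the Goursat lemma of Davydov, Nikshych and Ostrik~\cite{DNO}.
The linear conditions on the $n_k$ which result are, in effect, the Witt group
relations of~\cite{DNO}. Related classifications are those of Kawahigashi and
Longo~\cite{KL} and Dong and Lin~\cite{DL} for a single Virasoro factor, and
Gannon's work~\cite{Ga} on modular invariants for several copies of $sl_2$. The use
of Miyamoto involutions and simple currents follows~\cite{DGH,LY}.
Section~\ref{e8} finds the diagrams for $V$ and proves Main Theorem~II.
Section~\ref{classes} counts the orbits, with the help of two lemmas on quadratic
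spaces from the Appendix.


\section{Diagrams of minimal frames}\label{general}

\subsection{Algebras in modular categories}

All our categories are braided fusion categories with positive dimensions. An
{\em algebra\/} is a connected \'etale algebra, and ${\cal C}_A^0$ is its category of
local modules. An algebra in a modular category is {\em Lagrangian\/} if this
category is trivial. A {\em boson\/} or {\em fermion\/} is an invertible object of
order two with twist $1$ or $-1$, respectively. We use the following known facts.

\begin{enumerate}
\item[(A)] Let $T$ be a tensor product of VOAs $L(c_k,0)$. Its module category $\cV$
is modular and is the Deligne product of the categories of the
factors~\cite{Hu,CKM2}. Simple VOAs with $T$ as a full subVOA correspond to algebras
in $\cV$. Isomorphisms fixing $T$ pointwise correspond to isomorphisms of algebras,
and modules to local modules~\cite{HKL,CKM}. If $T$ has central charge $8$, the VOA
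of a Lagrangian algebra is isomorphic to $V$~\cite{DM}.

\item[(B)] Algebras containing $A$ correspond to algebras in ${\cal C}^0_A$. If
$\cal C$ is modular, then ${\cal C}^0_A$ is modular of dimension
$\dim{\cal C}/(\dim A)^2$ and has the same central charge modulo
$8$~\cite{KO,DMNO}. The intersection of an algebra with a fusion subcategory is an
algebra~\cite[Cor.~3.3]{DNO}.

\item[(C)] The sum $B$ of a group $\Lambda$ of invertible objects with trivial twist
has an algebra structure, unique up to isomorphism, and $\Aut(B)=\widehat\Lambda$.
If a simple object $X$ centralizes $B$, then $\widehat\Lambda$ is transitive on the
isomorphism classes of simple summands $M$ of the module $B\otimes X$, and the
stabilizer of $M$ acts projectively and irreducibly on
$\Hom(X,M)$~\cite{DGNO,BN}. Conversely, if a finite abelian group $H$ acts
faithfully on an algebra $A$, its eigenspaces form such a group $\Lambda$ of local
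$A^H$-modules~\cite{Ki}.

\item[(D)] Let $A$ be an algebra in ${\cal C}\boxtimes{\cal D}$ with intersections
$A_1$, $A_2$ with the two factors. Then $A$ is the {\em graph\/}
$\bigoplus_X X^*\boxtimes\phi(X)$ of a braid-reversing equivalence $\phi$ between
fusion subcategories of ${\cal C}^0_{A_1}$ and ${\cal D}^0_{A_2}$. Every $\phi$
occurs, and the graph, as an algebra over $A_1\boxtimes A_2$, determines
$\phi$~\cite[Th.~3.6]{DNO}.

\item[(E)] Let $\cA_\ell$ be the category of affine $sl_2$ at level $\ell$, with
simple objects $X_0,\dots,X_\ell$, and let $\cA_\ell^\ev$ be generated by those with
even index. The nontrivial algebras in $\cA_\ell$ are $X_0\oplus X_\ell$ for
$4\mid\ell$, and the two exceptional algebras $X_0\oplus X_6$ for $\ell=10$ and
$X_0\oplus X_{10}\oplus X_{18}\oplus X_{28}$ for $\ell=28$. Each is unique up to
isomorphism~\cite{KO}. The local modules of the exceptional algebras form a
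category of dimension $4$ and a copy of $\cA_3^\ev$, respectively.

The local modules of $X_0\oplus X_\ell$ form a category $\cB_\ell$. Its simple
objects are the $X_a$ with $a<\ell/2$ even and the two halves $X^\pm$ of
$X_{\ell/2}$, which are exchanged by the involution $\sigma$ of the algebra. The
category $\cB_4$ is pointed with group $\FF_3$ and twist $e^{2\pi iy^2/3}$. The
category $\cB_8$ is the product of two copies of $\cA_3^\ev$ with reversed
braiding, generated by $X^+$ and $X^-$~\cite{KO,DNO}.

\item[(F)] A modular category of dimension $4$ which contains a fermion is
determined by twice its central charge, $\nu\in\ZZ/16\ZZ$. For odd $\nu$ it has one
more simple object, of dimension $\sqrt2$ and twist $e^{2\pi i\nu/16}$. For
$8\mid\nu$ its simple objects form a four-group, and the two remaining ones have
twist $(-1)^{\nu/8}$. A modular category of dimension $4$ which contains a boson is
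either the one with $\nu=0$ or has objects of twist $\pm i$~\cite{DGNO,B16}.
\end{enumerate}

\subsection{Ends and atoms}

{}From now on, $F$ is a minimal frame of $V$ and $T$ is the subVOA which it generates.

\begin{lem}\label{unitary}
Each member of $F$ has central charge $c_k$ for some $k\ge1$.
\end{lem}

\Pf For $c=1-6(s-t)^2/(st)$ put $\tilde c=1-6/(st)$. As $\tau=iy$ tends to $0$, the
character of each irreducible $L(c,0)$-module is asymptotic to a positive multiple
of $e^{\pi\tilde c/(12y)}$~\cite{KW}. The character $j(\tau)^{1/3}$ of $V$ is
asymptotic to $e^{8\pi/(12y)}$. Since $V$ is a finite sum of irreducible
$T$-modules, $\sum_F\tilde c=8=\sum_Fc$. But $\tilde c\ge c$, with equality only if
$|s-t|=1$. \eop

Let $\Sym_F=\prod_k\Sym_{n_k}$. By (A), the orbits of $\Aut(V)$ on frames with given
$n_k$ correspond to the orbits of $\Sym_F$ on isomorphism classes of Lagrangian
algebras $A$ in $\cV$. Moreover $\GC=\Aut(A)$, and $G/\GC$ is the stabilizer in
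$\Sym_F$ of the class of $A$.

\medskip

The irreducible $L(c_k,0)$-modules are $M_{r,s}\cong M_{k-r,k+1-s}$, for $0\le r\le k$
and $0\le s\le k+1$, with lowest weights
$$h_{r,s}=\frac{r(r+2)}{4(k+2)}-\frac{s(s+2)}{4(k+3)}+\frac{(r-s)^2}4 .$$
We give a member of $F$ of central charge $c_k$ two {\em ends}, which are
subcategories of its module category. The end of level $k$ and sign $+$ has the simple
objects $X_a=M_{a,0}$. The end of level $k+1$ and sign $-$ has the simple objects
$X_a=M_{0,a}$. In the end of odd level we admit only even labels $a$. Thus in an end
of level $\ell$ and sign $\epsilon$ the object $X_a$ has weight
\begin{equation}\label{weight}
\epsilon\,\frac{a(a+2)}{4(\ell+2)}+\frac{a^2}4 .
\end{equation}

\begin{lem}\label{ends}
\begin{enumerate}
\item[(i)] $\cV$ is the Deligne product of all the ends.
\item[(ii)] The objects with even label in an end of level $\ell$ form the category
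$\cA_\ell^\ev$, with reversed braiding if the sign is $-$.
\item[(iii)] An end of level $\ell\equiv2\pmod4$ and sign $\epsilon$ has central
charge $2+3\epsilon\ell/(\ell+2)$ modulo $8$.
\end{enumerate}
\end{lem}

\Pf We have $M_{r,s}=M_{r,0}\otimes M_{0,s}$ and $h_{r,s}=h_{r,0}+h_{0,s}-rs/2$. For
the labels which we admit, $rs$ is even, so the two ends of a member centralize
each other. Each irreducible module has exactly one admitted pair $(r,s)$. This
proves (i).

For even $r$, the coset construction~\cite{GKO} decomposes the module
$X_r\boxtimes X_0$ of $\cA_k\boxtimes\cA_1$ as $\bigoplus_{s\ {\rm even}}X_s\boxtimes
M_{r,s}$, with $X_s\in\cA_{k+1}$. For $r=0$ this is an algebra which meets both
factors trivially, so (D) gives (ii) for the sign $-$. Induction along this algebra
is a braided tensor functor on the $M_{r,0}$ with $r$ even. By Frobenius reciprocity
it sends $M_{r,0}$ to $X_r\boxtimes X_0$. This gives (ii) for the sign $+$.

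Put $e_m=3m/(m+2)$. For odd $m$ we have $\cA_m=\cA_m^\ev\boxtimes\la X_m\ra$, so
$\cA_m^\ev$ has central charge $e_m-1$ if $m\equiv1$ and $e_m+1$ if $m\equiv3\pmod4$.
We get (iii) by subtracting the central charge of the odd end from
$c_k=e_k+1-e_{k+1}$. \eop

The {\em atom\/} of level $\ell$ and sign $+$ is $\cA_\ell^\ev$ if $\ell\ge3$ and
$4\nmid\ell$, and is $\cB_\ell$ if $\ell\ge12$ and $4\mid\ell$. The atom of sign $-$
has the reversed braiding. An atom has a nontrivial invertible object only for
$\ell\equiv2\pmod4$. This object is the fermion $X_\ell$; it centralizes the atom
and fixes no simple object. The other atoms are modular.

\begin{lem}\label{atoms}
\begin{enumerate}
\item[(i)] If $X$ is a noninvertible simple object of an atom, then $X\otimes X^*$
generates the atom.
\item[(ii)] There is a braid-reversing equivalence between two atoms if and only if
they have the same level $\ell$, and either their signs are opposite or $\ell=6$.
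\item[(iii)] If $\ell$ is odd or $\ell=6$, this equivalence is unique up to
isomorphism, and its graph has no nontrivial automorphism.
\end{enumerate}
\end{lem}

\Pf (i) The object $X_2$ generates the atom and occurs in $X_a\otimes X_a$ for
$0<a<\ell$. In $\cB_\ell$ with $\ell\ge12$, the product $X^\pm\otimes(X^\pm)^*$
contains $X_4$, by the fusion rules in~\cite{KO}.

(ii) Among the atoms without a fermion, those with $4\mid\ell$ are the ones with two
simple objects of equal dimension. Within each of the three families the rank
determines $\ell$. So equivalent atoms have equal levels.

In an atom of sign $+$, the object $X_2$ has twist $\zeta=e^{4\pi i/(\ell+2)}$. The
only other simple objects of the same dimension are $X_{\ell-2}$ for
$\ell\equiv2\pmod4$, with twist $-\zeta$, and $X^\pm$ for $\ell=16$, with twist
$\zeta$. A braid-reversing self-equivalence therefore forces $\zeta^{-1}=\pm\zeta$,
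that is, $\ell=6$. For $\ell=6$, the conformal embedding of $sl_2\oplus sl_2$ at
level $(6,6)$ in $so_9$ at level $1$ gives an algebra containing $X_2\boxtimes X_4$.
By (D) and (E) it is the graph of the required equivalence.

(iii) A braided autoequivalence fixes $X_2$, by dimension and twist. The category
is generated by the trivalent vertex $X_2\otimes X_2\to X_2$, which is unique up to
a scalar, and an autoequivalence fixing $X_2$ is isomorphic to the
identity~\cite{EM}. An automorphism of the graph acts by scalars which define a
grading of the atom. By (i) this grading is trivial. \eop

\subsection{The diagram}

Each $u\in F$ has one end of even level $\ell$; let $J_u$ be its object $X_\ell$.
By~(\ref{weight}), $J_u$ is a boson if $4\mid\ell$ and a fermion otherwise. For
$\gamma\in\FF_2^F$ put $J^\gamma=\bigotimes_{u\in\gamma}J_u$. The {\em word\/}
$\alpha\in\FF_2^F$ of a simple object of $\cV$ records the parities of its labels
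at the even ends. Its monodromy with $J^\gamma$ is $(-1)^{\alpha\cdot\gamma}$. Let
$\cV^\ev$ be the subcategory of objects with word $0$.

Let $A$ be a Lagrangian algebra. It is graded by words, $A=\bigoplus_{\alpha\in
D}A^\alpha$, where $D$ is a binary code. The {\em Miyamoto involution\/} of $u$ acts
on $A^\alpha$ by $(-1)^{\alpha_u}$, and these involutions generate
$\GD=\widehat D$. An invertible object $J$ which centralizes $A$ is a summand of
$A$, because $A\otimes J$ is then a simple local module. Conversely an invertible
summand centralizes $A$. Hence $J^\gamma\subset A$ if and only if $\gamma\in D^\perp$.

The local $A^0$-modules $A^0\otimes J^\gamma$ of trivial twist form a group. By (C)
their sum is an algebra $U$ in $\cV^\ev$, which we call the {\em saturation\/} of $A$.
It contains every $J^\gamma$ of trivial twist, and $A^0=U^H$ for an elementary
abelian $2$-group $H\le\Aut(U)$. An isomorphism $A\to A'$ restricts to the even
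parts and, by uniqueness in (C), extends from there to an isomorphism $U\to U'$
which carries $H$ to $H'$.

\begin{lem}\label{complete}
Every simple local $U$-module in $\cV^\ev$ has the form $U\otimes J^\gamma$.
\end{lem}

\Pf By (B) and (C), the category of local $A^0$-modules has dimension $|D|^2$. The
invertible modules $A^\alpha\otimes J^\gamma$, for $\alpha\in D$ and $\gamma\in
\FF_2^F/D^\perp$, are pairwise nonisomorphic, so they are all the simple ones. Those
in $\cV^\ev$ have $\alpha=0$. A simple local $U$-module in $\cV^\ev$ contains one of
them, so it is $U\otimes J^\gamma$. \eop

\begin{de}\label{diagram}\rm
Declare some ends of level $10$ or $28$ to be {\em capped}. An end of level $\ell$ and
sign $\epsilon$ then carries the following.
\begin{itemize}
\item If $\ell\le2$, or if it is capped of level $10$: nothing.
\item If $\ell=4$: a coordinate of a space over $\FF_3$, contributing $\epsilon y^2$
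to a quadratic form.
\item If $\ell=8$: two {\em terminals\/} of level $3$ and sign $-\epsilon$.
\item If it is capped of level $28$: one terminal of level $3$ and sign $\epsilon$.
\item In all other cases: one terminal of level $\ell$ and sign $\epsilon$.
\end{itemize}
A {\em diagram\/} consists of the caps, a self-dual code $Y$ in the ternary space, and
a perfect matching of the terminals. Matched terminals must have equal levels and,
unless the level is $6$, opposite signs. We identify diagrams which differ by sign
changes of ternary coordinates or by exchanging the two terminals of an end of
level~$8$.
\end{de}

\begin{prop}\label{saturation}
The saturation of a Lagrangian algebra determines a diagram. If $n_k=0$ for all
$k\ge10$, each diagram $\Delta$ defines an algebra $U_\Delta$, and a saturation has
diagram $\Delta$ if and only if it is isomorphic to $U_\Delta$.
\end{prop}

\Pf Let $U_1$ be the product of the intersections of $U$ with the ends. By (E), the
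intersection with an end of level $\ell$ is $X_0\oplus X_\ell$ or exceptional if
$4\mid\ell$, and is trivial or exceptional otherwise. Cap the ends where it is
exceptional. The local $U_1$-modules in $\cV^\ev$ form a category
$${\cal P}\boxtimes\mathop{\boxtimes}_t\cK_t .$$
Here $\cK_t$ is the atom of the terminal $t$. The category $\cal P$ is the product of
the pointed category of the ternary space with some categories generated by one
fermion each. As an algebra in this category, $U$ meets each $\cK_t$ trivially and
contains all products of an even number of the fermions.

Suppose $U$ has a noninvertible simple summand. Choose a minimal set $S$ of terminals
such that $U_S=U\cap({\cal P}\boxtimes\mathop{\boxtimes}_{t\in S}\cK_t)$ has one,
and choose $t\in S$ at which this summand is noninvertible. Let $\cal D$ be the
product of $\cal P$ with the other atoms of $S$. By minimality, $A_2=U_S\cap\cal D$ is
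a sum of invertible objects. They act freely on the simple objects of $\cal D$, so
each simple local $A_2$-module has the form $A_2\otimes Z$ with $Z$ simple.

By (D) and Lemma~\ref{atoms}(i), $U_S$ is the graph of a braid-reversing equivalence
from all of $\cK_t$ to a subcategory ${\cal D}_1$ of ${\cal D}^0_{A_2}$. Take a
noninvertible $A_2\otimes Z$ in ${\cal D}_1$, and a terminal $t'$ at which the
component $Z_{t'}$ is noninvertible. Since $A_2\cap\cK_{t'}$ is trivial, $\cK_{t'}$
embeds in ${\cal D}^0_{A_2}$. The category ${\cal D}_1$ contains $Z_{t'}\otimes
Z_{t'}^*$ and hence contains $\cK_{t'}$. Applying Lemma~\ref{atoms}(i) to
${\cal D}_1$ gives ${\cal D}_1=\cK_{t'}$. Thus $U\cap(\cK_t\boxtimes\cK_{t'})$ is the
graph of a braid-reversing equivalence $\cK_t\to\cK_{t'}$.

Match $t$ with $t'$, which Lemma~\ref{atoms}(ii) allows, and pass to the local modules
over this graph. This replaces $\cK_t\boxtimes\cK_{t'}$ by the symmetric center of
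$\cK_t$, which is trivial or generated by a fermion. We absorb it in $\cal P$ and
repeat. At the end $U$ is a sum of invertible objects. It is then the product of the
even products of fermions with a self-orthogonal ternary code $Y$. By
Lemma~\ref{complete}, no atom is left and $Y$ is self-dual.

The matching and the code are determined by the intersections of $U$ with the
factors, once $U_1$ has been identified. The algebra $X_0\oplus X_6$ has no
nontrivial automorphism, by (C), since $X_6$ is not invertible. A different
identification therefore changes the data only through the involutions $\sigma$ at
levels $4$ and $8$. These give the identifications in Definition~\ref{diagram}.

If $n_k=0$ for $k\ge10$, all matched terminals have odd level or level $6$, and the
equivalences are unique by Lemma~\ref{atoms}(iii). The steps above then build a unique
algebra $U_\Delta$ from any diagram $\Delta$. \eop


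\section{General results about minimal frames in $V$}\label{e8}

\subsection{The types and their diagrams}

To draw a diagram, write $\sa$ and $\sbb$ for members of central charge $c_2$ and
$c_3$. Write $\sx$, $\sy$, $\sz$ for pairs of members with central charges
$(c_4,c_5)$, $(c_6,c_7)$, $(c_8,c_9)$, matched at level $5$, $7$, $9$, respectively.
An edge between two of the symbols $\sx$, $\sy$ has level~$6$. An edge $\sbb\ed\sx$ is
a summand of $Y$ of length two. All other edges have level~$3$. The symbol
$\sy(\sa\sa)$ means that two members $\sa$ are joined to $\sy$. The members of central
charge $1/2$ are isolated and are not drawn. The symmetry group $\Pi$ of $\Delta$ is
its stabilizer in $\Sym_F$; it has the form $\Sym_{n_1}\times\Pi'$.

\begin{table}[ht]
\caption{The diagrams. The integers $p$ and $d$ are defined in
Section~\ref{quad}.}\label{diagrams}
$$\begin{array}{l|l|c|cc}
&\mbox{diagram}&\Pi'&p&d\\ \hline
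1&4(\sa\ed\sbb),\mbox{ tetracode on the }\sbb&\Sym_4&4&1\\
2&2(\sa\ed\sbb),\ \sbb\ed\sz\ed\sbb,\mbox{ tetracode on the }\sbb&2^2&3&1\\
3&2(\sbb\ed\sz\ed\sbb),\mbox{ tetracode on the }\sbb&\Dih_8&2&1\\
4&2(\sx\ed\sx),\mbox{ tetracode on the }\sx&\Dih_8&2&1\\
5&\sa\ed\sbb\ed\sx\ed\sx\ed\sbb\ed\sa&2&3&2\\
6&\mbox{the cycle }\sz,\sbb,\sx,\sx,\sbb&2&2&2\\
7&\sa\ed\sbb\ed\sx\ed\sy(\sa\sa)&2&3&2\\
8a&\sa\ed\sbb\ed\sx\ed\sy{=}\sz&1&2&3\\
8b&\mbox{the cycle }\sbb,\sx,\sy(\sa),\sz&1&2&2\\
9&\sy(\sa\sa)\ed\sy(\sa\sa)&\Dih_8&4&0\\
10a&\sz{=}\sy\ed\sy(\sa\sa)&2&3&1\\
10b&\mbox{the cycle }\sy(\sa),\sy(\sa),\sz&2&3&0\\
11a&\sz{=}\sy\ed\sy{=}\sz&2&2&2\\
11b&\sy\ed\sy,\mbox{ with each }\sz\mbox{ joined to both }\sy&2^2&2&0
\end{array}$$
\end{table}

\begin{prop}\label{list}
A minimal frame of $V$ has one of the types in Table~\ref{types}. Up to $\Sym_F$, the
diagrams for the types other than $0$ are those in Table~\ref{diagrams}.
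\end{prop}

\Pf There are $n_\ell$ ends of level $\ell$ and sign $+$, and $n_{\ell-1}$ of sign $-$.
The matching gives $n_\ell=n_{\ell-1}$ for $\ell=5,7,9$ and for all $\ell\ge11$ except
$28$. Hence $n_k=0$ for $k\ge28$, and $n_{10}=\cdots=n_{27}$. These eighteen numbers
vanish, since the total central charge is $8$. In particular all ends of level $10$
have sign $-$, so they are capped.

Level $3$ gives $n_3+2n_6=n_2+2n_8$. The Witt group of $\FF_3$ is cyclic of order $4$,
so the existence of $Y$ gives $n_3\equiv n_4\pmod4$. Eliminating $n_2$ from
$\sum n_kc_k=8$, we get
$$2n_1+6n_3+7n_4+13n_6+2n_8=32,\qquad n_8\le n_6+n_3/2 .$$
The possible triples $(n_6,n_4,n_3)$ are $(0,0,0)$, $(0,0,4)$, $(0,4,0)$, $(0,2,2)$,
$(1,1,1)$, $(2,0,0)$. They allow $1,3,1,2,2,3$ values of $n_8$, which gives
Table~\ref{types}.

If four coordinates have the same sign, $Y$ is the tetracode. It is unique up to sign
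changes, so every permutation preserves its class. If there are two coordinates of
each sign, $Y$ is the graph of an isometry of the anisotropic plane $y_1^2+y_2^2$.
Such an isometry is monomial, so $Y$ is a sum of two codes of length two. At level~$3$,
the terminals of $\sbb$ (one) and $\sy$ (two) are matched with those of $\sa$ (one) and
$\sz$ (two). Up to symmetry there are two ways to do so in types 8, 10 and 11, and one
way in the other types. The matching at level $6$ is unique up to symmetry. \eop

For the rest of the article we fix a diagram $\Delta$ from Table~\ref{diagrams} and
put $U=U_\Delta$.

\subsection{Reduction to categories of dimension four}

Link two ends if they carry matched terminals, or coordinates of the same
indecomposable summand of $Y$. A {\em block\/} $\beta$ is a connected component of the
set of ends. Let $\cV_\beta$ be the product of its ends, and $U_\beta=U\cap\cV_\beta$.

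A block is {\em fermionic\/} if it is an end of level $2$, a capped end, or an edge of
level~$6$. It is {\em bosonic\/} if it is a summand $Y_\beta$ of $Y$ or a double edge
$\sy{=}\sz$; in the second case we put $Y_\beta=0$. The other blocks are {\em rigid}.

\begin{lem}\label{blocks}
\begin{enumerate}
\item[(i)] If $\beta$ is bosonic, then $\Aut(U_\beta)=\widehat Y_\beta{:}2$, where the
involution inverts $\widehat Y_\beta$. Otherwise $\Aut(U_\beta)$ is trivial.
\item[(ii)] $\Aut(U)=O{:}\Gamma$, where $O=\prod\widehat Y_\beta$ and $\Gamma$ is an
elementary abelian $2$-group. The algebra $W=U^\Gamma$ is a product
$\mathop{\boxtimes}_\beta W_\beta$.
\item[(iii)] The category $\cR_\beta$ of local $W_\beta$-modules in $\cV_\beta$ is
trivial if $\beta$ is rigid. Otherwise it has dimension $4$, and its invariant $\nu$
from (F) is as follows:
$$\begin{array}{c|ccccccc}
\beta&c_1&\sa&\mbox{\rm cap}&\sx\ed\sx&\sy\ed\sy&\sx\ed\sy&\mbox{\rm bosonic}\\ \hline
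\nu_\beta&1&7&-1&-1&1&8&0
\end{array}$$
The first two columns refer to ends of level $2$. The only nontrivial simple object
of $\cR_\beta$ with word $0$ is $f_\beta=W_\beta\otimes J_u$, where $u$ is any member
whose even end lies in $\beta$.
\end{enumerate}
\end{lem}

\Pf An automorphism of $U_\beta$ restricts to a product of involutions $\sigma$ which
preserves the code and the matching, and each such product lifts. The only sign
changes preserving an indecomposable code are $\pm1$. The involution $\sigma$ of an end
of level $8$ can occur only if both its terminals are matched with one other such end,
and then the involution of that end occurs too. An automorphism which restricts
trivially is trivial on the graphs, by Lemma~\ref{atoms}(iii), so it is a character of
$Y_\beta$. This proves (i).

The algebra $U$ is the product of the $U_\beta$ for the nonfermionic blocks with one
more factor. That factor is the extension of the product of the fermionic $U_\beta$
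by the even products of their fermions. So (ii) follows from (i) and (C). Here
$W_\beta$ is the fixed algebra of an involution if $\beta$ is bosonic, and
$W_\beta=U_\beta$ otherwise.

For a nonfermionic block, $U_\beta$ is Lagrangian in $\cV_\beta$. The dimensions in
(iii) now follow from (B) and (E). In a fermionic block $f_\beta$ is a fermion, and
Lemma~\ref{ends}(iii) gives $\nu_\beta$. In a bosonic block $f_\beta$ is a boson, and
the simple objects which do not centralize it have odd labels at all ends of $\beta$.
By~(\ref{weight}), an odd label at level $4$ has weight $-\epsilon/8$ modulo $1/2$. The
sum of the signs in a ternary block is divisible by $4$, so the total weight lies in
$\frac12\ZZ$. For a double edge, (\ref{weight}) gives a total weight in
$\frac1{10}\ZZ$. In both cases the twist is not $\pm i$, so $\nu_\beta=0$ by (F). In
all cases the objects with word $0$ form the centralizer of $f_\beta$, which is
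$\la f_\beta\ra$. \eop

Put $\cR=\cV^0_W=\mathop{\boxtimes}_\beta\cR_\beta$. We call a ternary block $\beta$
{\em split\/} for $A$ if $U_\beta\subset A$. As $U_\beta$ is Lagrangian, it is then a
tensor factor of $A$.

\begin{prop}\label{reduction}
The isomorphism classes of Lagrangian algebras in $\cV$ with diagram $\Delta$
correspond bijectively to the isomorphism classes of Lagrangian algebras in $\cR$. If
$\Aut_W(A)$ denotes the group of automorphisms fixing $W$ pointwise, then
$$\Aut(A)=\Big(\prod_{\beta\ {\rm split}}\widehat Y_\beta\Big){:}\Aut_W(A).$$
\end{prop}

\Pf Let $A$ have saturation $U$, with $A^0=U^H$. By Sylow's theorem we may assume that
$H\le\Gamma$, and then $A\supset W$. Conversely let $A\supset W$ be Lagrangian. By
Lemma~\ref{blocks}(iii), $A^0$ is a sum of products of the $f_\beta$. Its saturation is
the sum of all such products with trivial twist, which is $U$. So $A^0=U^H$ with
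$H\le\Gamma$.

Let $g\colon A\to A'$ be an isomorphism between two Lagrangian algebras containing $W$.
It induces an automorphism $g_2g_3$ of $U$, with $g_2\in\Gamma$ and $g_3\in O$, which
conjugates $H$ to $H'$. Since $\Aut(U)/O\cong\Gamma$ is abelian, $H=H'$ and $g_3$
centralizes $H$. Hence $g_3$ has a nontrivial component in $\widehat Y_\beta$ only if
$H$ acts trivially on $U_\beta$, that is, only if $\beta$ is split. So $g_3$ acts on
$A$, and $gg_3^{-1}$ is an isomorphism which is the identity on $W$. Both assertions
follow. \eop

\subsection{The quadratic spaces}\label{quad}

Let $B_+$ and $B_-$ be the sets of blocks with $\nu\equiv1$ and $\nu\equiv-1\pmod8$. By
inspection of Table~\ref{diagrams}, they have the same size $p\le4$. Let $d$ be the
number of nonrigid blocks with $8\mid\nu$. The simple objects of the product of their
categories $\cR_\beta$ form a quadratic space $(Q_0,q)$ of dimension $2d$ over $\FF_2$,
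with twist $(-1)^q$.

A partition $I_1,\dots,I_j$ of $B_+\cup B_-$ is {\em balanced\/} if each $I_i$ contains
the same number $m_i$ of blocks from $B_+$ as from $B_-$. For such a partition, let
$W_i'$ be the algebra of even products of the $f_\beta$ with $\beta\in I_i$, and let
$W'=\mathop{\boxtimes}_iW_i'$. By (B) and (F), the simple local $W_i'$-modules form a
quadratic plane $P_i=\{0,v_i,s_i,s_i+v_i\}$. Here $v_i$ is the image of the fermions,
$q(v_i)=1$, and
$$q(s_i)=q(s_i+v_i)=\epsilon_i,\qquad
\epsilon_i\equiv\frac18\sum_{\beta\in I_i}\nu_\beta\pmod2 .$$
So the simple local $W'$-modules in $\cR$ form the space
$$Q=P_1\perp\cdots\perp P_j\perp Q_0 .$$
It has plus type, because the central charge is $8$. Call a maximal totally singular
subspace $\Lambda\le Q$ {\em admissible\/} if it contains no vector $v_i+v_l$ with
$i\ne l$. Let $\Sigma\cong2^j$ be the group generated by the reflections $r_i$ in the
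vectors $v_i$.

\begin{de}\rm
The set $\Xi_\Delta$ consists of the pairs formed by a balanced partition and a
$\Sigma$-orbit of admissible subspaces of the corresponding space $Q$.
\end{de}

An element $\pi\in\Pi$ permutes the blocks and hence the balanced partitions. It
induces an isometry between the spaces $Q$ which maps planes to planes and respects the
vectors $v_i$ and $f_\beta$. This determines the isometry up to $\Sigma$ on the planes
$P_i$, and completely on the plane of a bosonic block. On the plane of an edge
$\sx\ed\sy$ it is the identity, since $\Pi$ fixes the members involved. In this way
$\Pi$ acts on $\Xi_\Delta$.

\begin{thm}\label{param}
The isomorphism classes of Lagrangian algebras with diagram $\Delta$ are in
$\Pi$-equivariant bijection with $\Xi_\Delta$.
\end{thm}

\Pf By Proposition~\ref{reduction} we may work in $\cR$. Let $A$ be a Lagrangian
algebra there. The words of $A$ are constant on blocks; restrict them to
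$B_+\cup B_-$. A simple object with word $\alpha$ has twist
$\pm\exp(2\pi i\sum_{\beta\in\alpha}\nu_\beta/16)$. Hence $|\alpha\cap B_+|$ and
$|\alpha\cap B_-|$ are congruent modulo $8$, and so they are equal.

Each block defines a linear form $\lambda$ on this code. Let $e(\lambda)$ be the number
of blocks in $B_+$ which define $\lambda$, minus the number in $B_-$. Then
$\sum_\lambda e(\lambda)(-1)^{\lambda(\alpha)}=0$ for every word $\alpha$, so $e=0$ by
Fourier inversion. The partition of $B_+\cup B_-$ according to $\lambda$ is therefore
balanced.

The algebra $W'$ of this partition centralizes $A$, so it lies in $A$. By (B) and (C),
$A$ is given by a maximal totally singular subspace $\Lambda$ of $Q$. The words of $A$
agree on $I_i$ and $I_l$ if and only if $v_i+v_l\in\Lambda^\perp=\Lambda$. So $\Lambda$
is admissible, and conversely each admissible subspace gives an algebra with the
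given partition.

Two admissible subspaces give isomorphic algebras if and only if they are conjugate
under $\Aut_W(W')=\prod K_i$, where $K_i=\Aut_W(W_i')$ has order $2^{2m_i-1}$. The group
$K_i$ acts only on $P_i$, and it fixes $v_i$. The product of the $\cR_\beta$ with
$\beta\in I_i$ has just one simple object $Z_i$ whose word is $I_i$. Both $s_i$ and
$s_i+v_i$ are summands of $W_i'\otimes Z_i$, so $K_i$ exchanges them by (C). Thus
$\prod K_i$ acts on $Q$ as $\Sigma$.

Finally, an element $\pi\in\Pi$ maps $W_\beta$ to an algebra isomorphic to
$W_{\pi\beta}$. It therefore acts on $\cR$ by a product of equivalences
$\cR_\beta\to\cR_{\pi\beta}$ taking $f_\beta$ to $f_{\pi\beta}$. This is the action
described before the theorem. \eop

Together with the discussion after Lemma~\ref{unitary}, this proves Main
Theorem~II(i).

\subsection{The stabilizers}

A ternary block $\beta$ is split if and only if $f_\beta\in\Lambda$. Let $b$ be the
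number of split blocks. We write $2^{1+0}_+$ for the group of order $2$.

\begin{thm}\label{stab}
Let the frame $F$ correspond to a partition with parts of sizes $2m_1,\dots,2m_j$ and
an admissible subspace $\Lambda$. Then
$$\GC\cong\prod_{\beta\ {\rm split}}(\widehat Y_\beta{:}2)\ \times\ 2^{d-b}\ \times\
\prod_{i=1}^j2_+^{1+2(m_i-1)} .$$
The factor $\widehat Y_\beta{:}2$ is $\Sym_3$ for a code of length two and $3^2{:}2$ for
the tetracode. The group $\GD$ is nontrivial and lies in a $2B$-pure elementary abelian
subgroup of $\GC$ of rank $p+d$.
\end{thm}

\Pf The split blocks are tensor factors of $A$, and they contribute the first product.
We remove them and assume $b=0$, so that $\GC=\Aut_W(A)$ by
Proposition~\ref{reduction}.

Let $K_i^0$ be the kernel of the action of $K_i$ on $P_i$; it has order $4^{m_i-1}$. By
Lemma~\ref{data}, $\Sigma$ acts freely on admissible subspaces. So $\GC$ is an extension
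of $\prod K_i^0$ by the normal subgroup $\widehat\Lambda\cong2^{j+d}$. This subgroup is
central, since $\GC$ preserves each summand $A_\lambda$, $\lambda\in\Lambda$. Let $L_i$
be the preimage of $K_i^0$. By Schur's lemma, an element of $L_i$ acts on $A_\lambda$
only through the tensor factor which belongs to $P_i$. Hence $[L_i,L_l]=1$ for $i\ne l$.

Let $\tau_i\in\widehat\Lambda$ be the character $\lambda\mapsto(-1)^{(\lambda,v_i)}$. It
is nontrivial, because $v_i\notin\Lambda$. At the blocks of $I_i$, the fixed algebra
$A^{\tau_i}$ involves only the objects $1$ and $f_\beta$, so it is graded by
$\FF_2^{I_i}$. The characters of this grading induce all of $K_i$. Together with
$\widehat\Lambda$ they generate an elementary abelian group of automorphisms of
$A^{\tau_i}$, which contains $L_i/\la\tau_i\ra$. So all squares and commutators in $L_i$
lie in $\la\tau_i\ra$.

We have $\dim Z_i=2^{m_i}$ and $\dim W_i'=2^{2m_i-1}$, so $Z_i$ has multiplicity
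$2^{m_i-1}$ in $s_i$ and in $s_i+v_i$. By (C), $K_i^0$ acts irreducibly on these
multiplicity spaces, whose dimension is $|K_i^0|^{1/2}$. The commutator form on $K_i^0$
is therefore nondegenerate. It follows that $L_i=\widehat\Lambda E_i$, where $E_i$ is
extraspecial of order $2^{2m_i-1}$ with center $\la\tau_i\ra$, or $E_i=\la\tau_i\ra$ if
$m_i=1$.

For $j\le3$ the $\tau_i$ are independent, since $\Lambda$ meets $\la v_1,\dots,v_j\ra$
trivially. So $\GC\cong2^d\times\prod E_i$. For $j=4$ all $m_i$ equal $1$ and
$\GC=\widehat\Lambda$, which agrees with this formula.

Now allow split blocks again. Refine the partition to a balanced partition into pairs.
It gives an algebra $W''\subset W'$ whose local modules form a quadratic space of
dimension $2(p+d)$. The algebra $A$ is the extension of $W''$ by a maximal totally
singular subspace $\Lambda''$. So $\GC$ contains the elementary abelian group
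$\widehat{\Lambda''}$ of rank $p+d=d+\sum m_i$. This forces each $E_i$ to have plus
type.

The group $\GD$ contains the $\tau_i$ and lies in $\widehat{\Lambda''}$. The twisted
$V$-module of an element of $\widehat{\Lambda''}$ is a sum of $W''$-modules, so its
weights lie in $\frac12\ZZ$. The twisted module of an involution of class $2A$ is
$V_{E_8+\alpha/2}$ for a root $\alpha$, and its weights lie in $\frac14+\frac12\ZZ$.
Hence $\widehat{\Lambda''}$ is $2B$-pure. \eop

Since $G$ permutes the Miyamoto involutions of $F$, it normalizes $\GD$. This completes
the proof of Main Theorem~II.


\section{The classes of minimal frames in $V$}\label{classes}

It remains to count the orbits of $\Pi=\Sym_{n_1}\times\Pi'$ on $\Xi_\Delta$. By
Lemma~\ref{data}, the number $N_j$ of $\Sigma$-orbits of admissible subspaces for a
partition with $j$ parts is
$$\begin{array}{c|rrrr}
&N_1&N_2&N_3&N_4\\ \hline
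d=0&1&1&2&9\\
d=1&3&6&24&204\\
d=2&15&60&480&\\
d=3&135&1080&&
\end{array}$$

The set $B_+$ consists of the $n_1$ members of central charge $1/2$ and, in types 9, 10
and 11, one edge $\sy\ed\sy$. An element of $\Sym_{n_1}$ which preserves a balanced
partition fixes each part, so it acts on $Q$ through $\Sigma$. An orbit of $\Sym_{n_1}$
on $\Xi_\Delta$ is therefore given by a partition of $B_-$ and a $\Sigma$-orbit of
admissible subspaces. In types 9, 10 and 11 we must also {\em mark\/} the part which
contains $\sy\ed\sy$. Let $\cal X$ be the set of these orbits. We count the orbits of
$\Pi'$ on $\cal X$.

\subsection{The diagrams other than 1 and 9}

Here $p\le3$, and $\Pi'$ acts on $B_-$ and $Q_0$ through a group of order at most two.
This group is trivial for 8a and 8b. In the other cases its involution acts on $B_-$ as
a transposition, except for diagram 6, where it acts trivially. It exchanges the two
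planes of $Q_0$ for the diagrams 5, 6 and 11a, and is trivial on $Q_0$ otherwise.

For $p=3$, the transposition $(12)$ preserves the partitions $\{123\}$, $\{12|3\}$ and
$\{1|2|3\}$. It fixes the parts of the first two and exchanges two parts of the third.
A marked part must be fixed. Lemma~\ref{fixed} gives the number of fixed points for each
partition, and the number of orbits is the mean of the two middle columns below. The
terms of each sum are ordered by $j$.
$$\begin{array}{l|l|l|r}
\mbox{diagram}&|{\cal X}|&\mbox{fixed points}&\mbox{orbits}\\ \hline
2&3+3\cdot6+24=45&3+6+12=21&33\\
3,\ 4&3+6=9&3+4=7&8\\
5&15+3\cdot60+480=675&7+16+56=79&377\\
6&15+60=75&7+16=23&49\\
7&15+3\cdot60+480=675&15+60+120=195&435\\
8a&135+1080=1215&1215&1215\\
8b&15+60=75&75&75\\
10a&3+6\cdot6+3\cdot24=111&3+2\cdot6+12=27&69\\
10b&1+6\cdot1+3\cdot2=13&1+2\cdot1+2=5&9\\
11a&15+2\cdot60=135&7&71\\
11b&1+2\cdot1=3&1&2
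\end{array}$$

\begin{rem}\rm
As an example of Theorem~\ref{stab}, take diagram 8a with $j=2$. Then $G=\GC$. If the
ternary block is split, its plane may be removed from $Q$, which leaves $d=2$. So $60$ of
these $1080$ orbits have stabilizer $\Sym_3\times2^4$, and the other $1020$ have
stabilizer $2^5$.
\end{rem}

\subsection{Diagram 9}

Here $d=0$, and $\Dih_8$ acts on $B_-=\{1,2,3,4\}$ preserving $\{12|34\}$. There is one
orbit with $j=1$. For $j=2$ the marked part is a proper nonempty subset of $B_-$, which
gives $4$ orbits.

For $j=3$ there are two kinds of pairs, and the mark is on the pair or on a singleton.
This gives $4$ orbits of marked partitions. Their stabilizers induce at most a
transposition of the parts, which fixes both $\Sigma$-orbits by Lemma~\ref{fixed}. We get
$8$ orbits.

For $j=4$ we may mark $1$, with stabilizer $\la(34)\ra$. All $\epsilon_i$ equal $1$. By
Lemma~\ref{data}, the nine $\Sigma$-orbits are one exceptional orbit and the eight graphs
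on four vertices with all degrees odd. These graphs are the three perfect matchings, the
four stars and the complete graph. Four of them are fixed by $(34)$, so we get $1+6=7$
orbits. The total is $1+4+8+7=20$.

\subsection{Diagram 1}

Here $d=1$, the plane $Q_0$ is hyperbolic, and $\Sym_4$ acts naturally on $B_-$ and
trivially on $Q_0$. By Lemma~\ref{fixed}, the partitions of shapes $4$, $3+1$, $2+2$ and
$2+1+1$ contribute
$$3,\qquad 6,\qquad (6+4)/2=5,\qquad (24+12)/2=18$$
orbits.

Let $j=4$, so that all $\epsilon_i$ equal $1$. In Lemma~\ref{data}, the space $M$ is one of
the three lines of $Q_0$. Two of them are singular and have $x_M=0$; the third has
$x_M\ne0$. Represent $Q_0/M$ by $0$ and a singular vector outside $M$. In case (i) of the
lemma, $g$ is then a graph with all degrees odd, and the set of $i$ with $x_i\ne0$ is any
even subset of $B_-$ if $M$ is singular, and any odd subset otherwise.

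The complete graph, a star and a perfect matching have the stabilizers $\Sym_4$, $\Sym_3$
and $\Dih_8$. These have $3$, $4$, $4$ orbits on even subsets and $2$, $4$, $2$ orbits on odd
subsets. Case (i) therefore gives $11+11+8=30$ orbits.

In case (ii), $x$ is a linear form on the even code of length four. There are two orbits
of forms vanishing on $1111$ and one orbit of other forms. This gives $2+2+1=5$ orbits. The
total for diagram 1 is
$$3+6+5+18+30+5=67.$$

\medskip

\noi{\bf Proof of Main Theorem I.\ \,} Part (i) is Lemma~\ref{unitary} together with
Proposition~\ref{list}. Type 0 has five orbits by~\cite{GH}. The other entries of
Table~\ref{types} have just been computed; for types 8, 10 and 11 they are $1215+75$, $69+9$
and $71+2$. The sum of all entries is $2443$. \eop

\subsection{The frames of $V_{\sqrt2E_8}^+$}

The group $E_8(\CC)$ has one class of $2B$-pure elementary abelian subgroups $E$ of rank
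five. One has $V^E\cong V_{\sqrt2E_8}^+$, and this VOA has one orbit of frames of type 0;
see~\cite[Sections 3 and 4.5]{GH}.

\begin{cor}\label{plus}
The automorphism group of $V_{\sqrt2E_8}^+$ has exactly five orbits on minimal frames. They
have the types $0$, $1$, $5$, $7$ and $8$.
\end{cor}

\Pf Let $F\subset V^E$ be a minimal frame which is not of type 0. Then $E\le\GC$. By
Theorem~\ref{stab}, $\GC$ has $2$-rank $p+d$. So $p+d=5$, and the diagram is 1, 5, 7 or 8a.

We may assume that $E$ lies in the Sylow subgroup $\Aut_W(A)$. Having maximal rank, it
contains the central subgroup $\widehat\Lambda$. So $V^E$ lies in $W'$. It is the sum of the
products of the $f_\beta$ over a code $C$ of dimension $p$ on $B_+\cup B_-$. Each
$\alpha\in C^\perp$ is the word of a local $V^E$-module with twist
$\exp(2\pi i\sum_{\beta\in\alpha}\nu_\beta/16)$. This twist is $\pm1$, since the twisted
modules of the elements of $E$ have weights in $\frac12\ZZ$. As in the proof of
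Theorem~\ref{param}, the classes of equal coordinates of $C^\perp$ form a balanced partition.
Since $\dim C^\perp=p$, it is a partition into pairs, and $V^E$ is its algebra $W''$.

Conversely, for these four diagrams $W''$ is the fixed algebra of $\widehat{\Lambda''}$, which
is $2B$-pure of rank five. So $W''\cong V^E$. In each of the four diagrams, $B_+$ consists of
members of central charge $1/2$. Hence $\Sym_{n_1}$ is transitive on the balanced partitions
into pairs, and each diagram gives one orbit. \eop


\section{Appendix}

\subsection{Admissible subspaces}

Let $Q=P_1\perp\cdots\perp P_j\perp Q_0$ be as in Section~\ref{quad}, with $j\le4$, and put
$N=\la v_1,\dots,v_j\ra$. The singular vectors of $N$ are the sums of an even number of the
$v_i$. So an admissible subspace $\Lambda$ meets $N$ trivially, or else $j=4$ and $\Lambda\cap N$
is spanned by $v=v_1+v_2+v_3+v_4$.

Let $M$ range over the maximal subspaces of $Q_0$ on which the bilinear form vanishes. There are
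$\lambda_d=\prod_{i=1}^d(2^i+1)$ of them. The form $q$ is linear on $M$, so there is a unique
$x_M\in Q_0/M$ with $(x_M,u)=q(u)$ for all $u\in M$.

\begin{lem}\label{data}
The group $\Sigma$ acts freely on the admissible subspaces.
\begin{enumerate}
\item[(i)] The orbits with $\Lambda\cap N=0$ correspond to the following data: a space $M$;
classes $x_1,\dots,x_j\in Q_0/M$ with sum $x_M$; and, after representatives $x_i\in Q_0$ are
fixed, a solution $g=(g_{il})_{i\ne l}$ over $\FF_2$ of
\begin{equation}\label{system}
g_{il}+g_{li}=(x_i,x_l),\qquad \sum_{l\ne i}g_{il}=\epsilon_i+q(x_i).
\end{equation}
This system has $2^{(j-1)(j-2)/2}$ solutions.
\item[(ii)] For $j=4$, the orbits with $v\in\Lambda$ correspond to the pairs $(M,x)$, where $x$ is
a linear map from the even code of length four to $Q_0/M$ with $x(1111)=x_M$.
\end{enumerate}
In particular $N_1=\lambda_d$, $N_2=2^d\lambda_d$, $N_3=2^{2d+1}\lambda_d$ and
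$N_4=(2^{3d+3}+2^{2d})\lambda_d$.
\end{lem}

\Pf (i) Since $\Lambda\cap N=0$, pairing with the $v_i$ maps $\Lambda$ onto $\FF_2^j$. The kernel
has dimension $d$ and projects injectively to $Q_0$; let $M$ be its image. Then $\Lambda$ is
spanned by vectors
$$y_i=s_i+\sum_{l=1}^jg_{il}v_l+x_i\quad(1\le i\le j),\qquad
u+\sum_{l=1}^j(u,x_l)v_l\quad(u\in M).$$
The form of the second family is forced by orthogonality to the $y_l$. The class of $x_i$ modulo
$M$ depends only on $\Lambda$, and a representative determines $y_i$. The second family is singular
if and only if $\sum x_l\equiv x_M$. The $y_i$ are orthogonal and singular if and only if
(\ref{system}) holds. The $g_{ii}$ are unrestricted, and $r_i$ changes $g_{ii}$ and nothing else.

In terms of the unknowns $g_{il}$ with $i<l$, the system has $j$ equations with one dependency. It
is solvable if and only if $q(\sum x_i)=\sum\epsilon_i$. Extending a basis of $M$ to a symplectic
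basis shows that $q(x_M)$ is the Arf invariant of $Q_0$. So the condition holds, because $Q$ has
plus type.

(ii) The space $v^\perp/\la v\ra$ is the orthogonal sum of $Q_0$ and the three planes
$\la v_i,s_i+s_4\ra$, $i\le3$. In it, $\Lambda/\la v\ra$ is a subspace as in (i) with $j=3$. Its
classes $x_i$ are the values, on the words with support $\{i,4\}$, of the linear map $x$ which is
given by the $Q_0$-components of $\Lambda$. The remaining reflection $r_4$ adds $v_1+v_2+v_3$ to
each $y_i$. It therefore exchanges the two solutions $g$. \eop

\subsection{Fixed points}

Consider an isometry of $Q$ which maps $P_i$ to $P_{\pi i}$ and $v_i$ to $v_{\pi i}$, and which acts
on $Q_0$ by $\rho$. It sends the data of Lemma~\ref{data}(i) to $M'=\rho M$, $x'_{\pi i}=\rho x_i$ and
$g'_{\pi i,\pi l}=g_{il}$. It acts in the same natural way on the pairs $(M,x)$ of case (ii).

\begin{lem}\label{fixed}
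\begin{enumerate}
\item[(i)] Let $\rho=1$ and $\pi=(12)$. If $j=2$ and $d=1$, then $4$ orbits are fixed. If $j=3$, then
$2^{d+1}\lambda_d$ orbits are fixed.
\item[(ii)] Let $d=2$ and let $\rho$ be an involution exchanging two orthogonal planes of $Q_0$. The
number of fixed orbits is $7$ for $j=1$, it is $16$ for $j=2$ and $\pi=1$, and it is $56$ for $j=3$ and
$\pi=(12)$.
\end{enumerate}
\end{lem}

\Pf For $j\le2$ an orbit is determined by $M$ and $x_1$. For $j=3$ and $\pi=(12)$ we use the following
observation. Suppose $M$ is $\rho$-invariant and the representatives satisfy $x_2=\rho x_1$,
$\rho x_3=x_3$ and $(x_1,x_2)=0$. Then (\ref{system}) gives in turn $g_{12}=g_{21}$, $g_{13}=g_{23}$ and
$g_{31}=g_{32}$. So both solutions $g$ are fixed.

(i) For $j=2$ we need $x_1\equiv x_2$, that is, $x_M=0$. As $\epsilon_1=\epsilon_2$, the plane $Q_0$ is
hyperbolic. There are two singular lines $M$, and two classes $x_1$ for each. For $j=3$ we need
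$x_1\equiv x_2$ and $x_3\equiv x_M$. There are $2^d\lambda_d$ such choices, and the observation applies to
each of them.

(ii) The fixed space $Z$ of $\rho$ is totally singular, $Z=Z^\perp$, and $(x,\rho x)=0$ for all $x\in Q_0$.
The invariant spaces $M$ are $Z$ and the six spaces $\la x,\rho x\ra$ with $x\notin Z$. This gives $7$ for
$j=1$. The involution $\rho$ fixes four elements of $Q_0/Z$, and two elements of $Q_0/M$ for each of the other
six. This gives $4+6\cdot2=16$ for $j=2$.

For $j=3$, choose an invariant $M$ and any class $x_1$, and put $x_2=\rho x_1$. The class $x_M$ has a
representative in $Z$. Indeed $x_Z=0$, and for $M=\la x,\rho x\ra$ any $z\in Z$ with $(z,x)=q(x)$ will do. So
$x_3=x_M+x_1+\rho x_1$ may be taken in $Z$. The observation gives $7\cdot4\cdot2=56$ fixed orbits. \eop


\end{document}
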